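\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A sharp splitting theorem and strong openness]
{A sharp splitting theorem and the effectiveness of strong openness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32U05, 32W05, 32A25, 32M25}
\keywords{strong openness, multiplier ideal sheaf, sharp effectiveness,
Bergman kernel, holomorphic vector field}

\begin{abstract}
Let $\varphi$ be a negative plurisubharmonic function on a pseudoconvex domain in $\mathbb C^n$.
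We split a holomorphic function in $L^2(e^{-\varphi})$ into holomorphic summands in $L^2$ and in
$L^2(e^{-p\varphi})$, with an estimate that is optimal for both.
The estimate of the first summand is Guan's sharp effectiveness result of strong openness.
We deduce an explicit local bound for the integral of $e^{-p\varphi}$ in the whole sharp range of $p$,
and the optimal constant in Takakura's effectiveness result for $r\leq n$ weights.
We also characterize equality in Guan's inequality on bounded domains of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

For a plurisubharmonic function $\varphi$, the multiplier ideal sheaf $\I(\varphi)$ consists of the
holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable (see \cite{Dem}).
Demailly conjectured the strong openness property
$$\I(\varphi)=\bigcup_{p>1}\I(p\varphi).$$
After work in dimension two \cite{FJ,JM}, Berndtsson \cite{B13} settled the case
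$\I(\varphi)=\mathcal O$, and Guan--Zhou \cite{GZ1} settled the general case.
Effective versions were given in \cite{B13,GZ2}, and the sharp one is due to Guan \cite{Guan}.

Throughout, $D\subset\mathbb C^n$ is a pseudoconvex domain containing the origin $o$,
$K_D$ is its Bergman kernel on the diagonal, and plurisubharmonic functions are not identically $-\infty$.
For $F\in\mathcal O(D)$ put
$$C_{F,\varphi}(D):=\inf\Big\{\int_D|\tilde F|^2:\ \tilde F\in\mathcal O(D),\
(\tilde F-F,o)\in\I(\varphi)_o\Big\}.$$
Guan's effectiveness result \cite[Theorem 1.1]{Guan} is a consequence of his inequality
\begin{equation}\label{guan}
C_{F,p\varphi}(D)\leq\Big(1-\frac1p\Big)\int_D|F|^2e^{-\varphi}\qquad(\varphi<0,\ p>1),
\end{equation}
see \cite[Proposition 3.1]{Guan}. Guan--Yuan \cite{GY} gave weighted and $L^p$ versions,
Bao--Guan \cite{BG} gave an equivalent version in terms of generalized Bergman kernels,
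and Takakura \cite{Tak} recently treated several weights.
These statements place a function in a multiplier ideal, but they do not bound any integral
with the weight $e^{-p\varphi}$. This leads to the following question.

\medskip
\emph{Is \eqref{guan} part of a sharp estimate involving $e^{-p\varphi}$, and when is it an equality?}
\medskip

We answer the first part on all pseudoconvex domains and the second part on bounded ones.
In place of the sublevel sets of $\varphi$, we use one $\dbar$-estimate on the whole domain.
Its weight is, up to a constant factor, $e^{-p\varphi}-pe^{-\varphi}+p-1$.
This weight turns H\"ormander's inequality into exactly the estimate that we need,
and the remainder terms detect equality.

\subsection{A sharp splitting theorem}

\begin{Theorem}\label{thm:split}
Let $p>1$, let $\varphi$ be a negative plurisubharmonic function on $D$, and let $\psi$ be a
measurable function such that $\psi+p\varphi$ is plurisubharmonic (for instance $\psi=0$).
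Let $F\in\mathcal O(D)$ satisfy $\int_D|F|^2e^{-\psi-\varphi}<+\infty$.
Then $F=F_0+F_1$, where $F_0,F_1\in\mathcal O(D)$ and
\begin{equation}\label{split}
\frac{p}{p-1}\int_D|F_0|^2e^{-\psi}+p\int_D|F_1|^2e^{-\psi-p\varphi}
\leq\int_D|F|^2e^{-\psi-\varphi}.
\end{equation}
Neither of the coefficients $\frac p{p-1}$ and $p$ can be increased.
\end{Theorem}

To see the sharpness, take the unit disc $\Delta$, $\psi=0$, $F\equiv1$ and
$\varphi=\frac1\lambda\log|z|^2$ with any $\lambda>p$.
For every splitting, the left side of \eqref{split} is at least
$\frac{p\pi}{p-1}|F_0(0)|^2+\frac{p\pi\lambda}{\lambda-p}|F_1(0)|^2$.
Subject to $F_0(0)+F_1(0)=1$, the minimum of this expression is $\frac{\pi\lambda}{\lambda-1}$,
which is the right side of \eqref{split}. At the minimum both terms are nonzero.

\begin{Remark}
Dropping the second term of \eqref{split} gives \eqref{guan}, since $F_0$ competes in the definition of
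$C_{F,p\varphi}(D)$. In the same way one recovers the weighted inequality of \cite[Section 2]{GY}.
\end{Remark}

\begin{Corollary}\label{cor:convex}
Let $\psi$ and $\varphi<0$ be plurisubharmonic on $D$, and let $K_s(z)$ be the diagonal Bergman kernel
with weight $e^{-\psi-s\varphi}$. Then $s\mapsto K_s(z)$ is convex on $[0,+\infty)$ for every $z\in D$.
\end{Corollary}

For $D=\Delta$, $\psi=0$ and $\varphi=\log|z|^2$ we have $K_s(0)=\max\{1-s,0\}/\pi$.
So, in contrast with Berndtsson's theorem on plurisubharmonic families \cite{B06},
$\log K_s$ need not be convex.

\subsection{An integral estimate in the sharp range}

For $s\geq0$ and $t>0$ put
$$e_s(t):=\int_0^te^{sx}dx,$$
so that $e_0(t)=t$ and $e_s(t)=(e^{st}-1)/s$ for $s>0$.

\begin{Theorem}\label{thm:holder}
Let $0\leq q<p$, let $\varphi$ be a negative plurisubharmonic function on $D$, and let
$F:D\to\mathbb C^N$ be holomorphic with $A:=\int_D|F|^2e_q(-\varphi)<+\infty$. Put
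$$K(z):=\sup\Big\{|f(z)|^2:\ f\in\Gamma(D,\I(q\varphi)),\ \int_D|f|^2\leq1\Big\}\leq K_D(z).$$
Then for every $k>0$ with $(p-q)kA<1$,
\begin{equation}\label{holder}
\int_{\{K\leq k|F|^2\}}|F|^2e_p(-\varphi)\leq\frac{A}{1-(p-q)kA}.
\end{equation}
\end{Theorem}

For $D=\Delta$, $F\equiv1$, $\varphi=\frac1{p+\varepsilon}\log|z|^2$ and $k=K_\Delta(\varepsilon)$,
both sides of \eqref{holder} are asymptotic to $\pi/\varepsilon$ as $\varepsilon\to0$.
Thus the range, the order of blow-up and the leading constant are all optimal.

If the components of $F$ generate $\I(q\varphi)_o$, then $\{K\leq k|F|^2\}$ is a neighborhood of $o$
for a $k$ depending only on $D$ and $F$. This follows from Cartan's division theorem with bounds
\cite[Chapter II, Section D]{GR}. So Theorem \ref{thm:holder} is the strong openness property
with an explicit bound. For $F\equiv1$, the cases $q=1$ and $(q,p)=(0,1)$ read as follows.

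\begin{Corollary}\label{cor:holder}
Let $\varphi$ be a negative plurisubharmonic function on $D$. Let $p>1$ and $k>0$, and put
$A=\int_D(e^{-\varphi}-1)$ and $B=\int_D|\varphi|$. Then
$$\int_{\{K_D\leq k\}}(e^{-p\varphi}-1)\leq\frac{pA}{1-(p-1)kA},\qquad
\int_{\{K_D\leq k\}}(e^{-\varphi}-1)\leq\frac{B}{1-kB},$$
each inequality being valid whenever its denominator is positive.
\end{Corollary}

Since $K_D(o)\vol(D)\geq1$, the hypothesis $\frac p{p-1}>K_D(o)\int_De^{-\varphi}$ of
\cite[Corollary 1.1]{Guan} implies $(p-1)K_D(o)A<1$.
Hence the first inequality bounds $\int e^{-p\varphi}$ near $o$ in the whole range of that corollary.
Non-sharp bounds of this kind go back to the argument of \cite{B13};
see \cite{Ber} for related estimates on Fano varieties.

\subsection{The optimal constant for several weights}

Let $\psi$ and $\varphi_1,\dots,\varphi_r<0$ be plurisubharmonic on $D$, let $p_1,\dots,p_r>1$, and put
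$\kappa=\sum_i1/p_i$. For $F\in\mathcal O(D)$ let $I(F)=\int_D|F|^2e^{-\psi-\varphi_1-\dots-\varphi_r}$ and
$$M(F):=\inf\Big\{\int_D|g|^2e^{-\psi}:\ g\in\mathcal O(D),\
F-g\in\sum_{i=1}^r\Gamma\big(D,\I(\psi+p_i\varphi_i)\big)\Big\}.$$
Using a Skoda-type division theorem, Takakura \cite[Theorem 1.2]{Tak} proved that
\begin{equation}\label{tak}
M(F)\leq\Big(1-\frac{\kappa}{\min(n,r)}\Big)I(F)\qquad\text{if }\kappa<\min(n,r),
\end{equation}
and he asked for the optimal constant.

\begin{Theorem}\label{thm:several}
Assume that $I(F)<+\infty$. Then $F=\sum_{S\subset\{1,\dots,r\}}F_S$ with $F_S\in\mathcal O(D)$ and
\begin{equation}\label{multi}
\sum_S\ \prod_{i\in S}p_i\prod_{i\notin S}\frac{p_i}{p_i-1}
\int_D|F_S|^2e^{-\psi-\sum_{i\in S}p_i\varphi_i}\leq I(F).
\end{equation}
In particular
\begin{equation}\label{product}
M(F)\leq\prod_{i=1}^r\Big(1-\frac1{p_i}\Big)I(F),
\end{equation}
and this constant is optimal whenever $r\leq n$. If $r>n\geq2$ and $n-1<\kappa<n$, then also
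\begin{equation}\label{many}
M(F)\leq(n-\kappa)\prod_{i=1}^r\Big(1-\frac{n-1}{\kappa p_i}\Big)I(F).
\end{equation}
\end{Theorem}

For $r\leq n$, equality holds in \eqref{product} when $D=\Delta^n$, $\psi=0$, $F\equiv1$ and
$\varphi_i=\frac1{p_i}\log|z_i|^2$. For $n=r=2$ this is the example computed in \cite{Tak}.

\begin{Remark}
Theorem \ref{thm:several} strictly improves \eqref{tak} whenever $n,r\geq2$.
If $r\leq n$, then $\prod(1-1/p_i)\leq(1-\kappa/r)^r<1-\kappa/r$.
If $r>n$ and $\kappa\leq n-1$, then $\prod(1-1/p_i)<e^{-\kappa}\leq1-\kappa/n$.
In the remaining case the constant in \eqref{many} is less than $(n-\kappa)e^{1-n}<1-\kappa/n$.
When $n=1$ or $r=1$, \eqref{tak} is already sharp.
We do not determine the optimal constant for $1<n<r$.
\end{Remark}

\subsection{The case of equality}

Linearity in the concavity property behind \eqref{guan} has been characterized on open Riemann surfaces
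(see \cite{GM}). In arbitrary dimension we describe equality by holomorphic vector fields
$V=\sum V_k\,\partial/\partial z_k$ solving
\begin{equation}\label{field}
V\varphi=F,\qquad \Div V:=\sum_k\frac{\partial V_k}{\partial z_k}=pF.
\end{equation}
The first equation is meant in the sense of distributions.
We call such a $V$ \emph{tangent to $\partial D$} if, for every $b\in C_c^\infty((0,+\infty))$,
we have $b(-\varphi)V\in L^2(D)$ and
\begin{equation}\label{tangent}
\int_D\Div\big(\bar g\,b(-\varphi)V\big)=0\qquad
\text{for all }g\in C^1(D)\text{ with }g,\dbar g\in L^2(D).
\end{equation}
This is the $\dbar$-Neumann boundary condition. For data that are smooth up to the boundary,
it says that $V$ is complex tangential at the boundary points where $-\infty<\varphi<0$.

\begin{Theorem}\label{thm:equality}
Let $D$ be bounded, let $\varphi$ be a negative plurisubharmonic function on $D$, let $p>1$,
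and let $F\in\mathcal O(D)$ satisfy $0<\int_D|F|^2e^{-\varphi}<+\infty$.
Equality holds in \eqref{guan} if and only if $C_{F,p\varphi}(D)=\int_D|F|^2$ and
\eqref{field} has a holomorphic solution on $D$ that is tangent to $\partial D$.
\end{Theorem}

For $F\equiv1$ on Lipschitz domains we can integrate $V$. This gives all the borderline cases of
\cite[Corollary 1.1]{Guan} on such domains.

\begin{Theorem}\label{thm:cone}
Let $D$ be bounded with Lipschitz boundary, let $\varphi$ be a negative plurisubharmonic function on $D$,
and let $p>1$. The following are equivalent.

$(a)$ $K_D(o)\int_De^{-\varphi}=\frac p{p-1}$, and $e^{-p\varphi}$ is not integrable near $o$.

$(b)$ $K_D(o)\vol(D)=1$, $\varphi(o)=-\infty$, and there is a holomorphic vector field $V$ with
$V\varphi=1$ and $\Div V=p$ such that the flow $T_\tau(z)\in D$ of $-V$ exists for all $z\in D$ and
all $\tau\in\mathbb C$ with $2\re\tau>\varphi(z)$.

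If $o$ is an isolated point of $\{\varphi=-\infty\}$, they are also equivalent to the following.

$(c)$ There are $w_1,\dots,w_n>0$ with $\sum w_k=p$, a plurisubharmonic function $\Lambda$ on
$\mathbb C^n$ with
$$\Lambda(e^{w_1\tau}\zeta_1,\dots,e^{w_n\tau}\zeta_n)=\Lambda(\zeta)+2\re\tau\qquad(\tau\in\mathbb C),$$
and a biholomorphism $h:D\to\{\Lambda<0\}$ such that $h(o)=0$, $\det h'\equiv1$ and $\varphi=\Lambda\circ h$.
\end{Theorem}

The idea of extracting a holomorphic vector field from equality in H\"ormander's estimate is
Berndtsson's \cite{B15}. Wang \cite{Wang} recently used it near the pole of the Green function,
with a remainder estimate similar to ours, to settle equality in the multidimensional Suita
inequality on convex domains. Here $\varphi$ is arbitrary and the vector field is global.

\section{Preparations}

In this section we fix $0\leq q<p$ and prove a two-parameter form of Theorem \ref{thm:split}.
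The letters $c,C$ denote positive constants.

\subsection{An auxiliary weight}

On $(0,+\infty)$ put
$$a:=\frac{e_p-e_q}{p-q},\qquad m:=-\Big(\frac{a'}{a}\Big)'.$$

\begin{Lemma}\label{lem:weight}
We have $a'(t)\geq t$, $a(t)\geq t^2/2$, and
$$a'-pa=e_q,\qquad a'-qa=e_p,\qquad am=\frac{e_pe_q}{a}-1,\qquad c\leq am\leq C(1+e_q).$$
In particular $a'/a$ is decreasing and larger than $p$.
\end{Lemma}

\begin{proof}
The first two identities follow from $e_s'=se_s+1$. They give $a''=(p+q)a'-pqa+1$, and hence
$e_pe_q=(a')^2-aa''+a=a^2m+a$. Next,
$a'(t)=\int_0^te^{p(t-x)+qx}dx$ lies between $t$ and $e^{pt}e_q(t)$. Therefore
$$(e_pe_q-a)'=e^{pt}e_q+e^{qt}e_p-a'>0,$$
so $am>0$. Finally, $am\to1$ as $t\to0$, and $am/e_q\to p-q$ as $t\to+\infty$.
\end{proof}

\subsection{A splitting with remainder terms}

Let $\Omega$ be a bounded pseudoconvex domain with smooth boundary, and let $\Phi\in C^\infty(\bar\Omega)$.
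We write $\|\cdot\|_\Phi$ and $\dbar^*_\Phi$ for the norm and the adjoint in $L^2(\Omega,e^{-\Phi})$.
To a form $\alpha=\sum V_kd\bar z_k$ we attach the vector field $V=\sum V_k\partial/\partial z_k$, so that
$$\dbar^*_\Phi\alpha=V\Phi-\Div V.$$
We put $|\dbar V|^2=\sum_{k,l}|\partial V_k/\partial\bar z_l|^2$ and
$L_\eta(V)=\sum_{k,l}\eta_{z_k\bar z_l}V_k\bar V_l$.

\begin{Lemma}[see \cite{Hor,Siu,Str}]\label{lem:basic}
If $u\in L^2(\Omega,e^{-\Phi})$ is orthogonal to the holomorphic functions in this space, then
$u=\dbar^*_\Phi\alpha$ for a $\dbar$-closed $(0,1)$-form $\alpha$ in the domain of $\dbar^*_\Phi$.
For every nonnegative $\eta\in C^\infty(\bar\Omega)$,
\begin{equation}\label{basic}
\int_\Omega\big(\eta|\dbar V|^2+\eta L_\Phi(V)-L_\eta(V)\big)e^{-\Phi}
\leq\int_\Omega\big(\eta|u|^2+2|u||V\eta|\big)e^{-\Phi}.
\end{equation}
\end{Lemma}

The first assertion holds because $\dbar$ has closed range. Inequality \eqref{basic} is the twisted
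Morrey--Kohn--H\"ormander formula without its nonnegative boundary term.
It extends from smooth forms to $\alpha$ by density in the graph norm.

From now on $t:=-\varphi$, and the functions $a,a',m,e_p,e_q$ are evaluated at $t$.

\begin{Lemma}\label{lem:main}
Let $\varphi<0$ and $\psi$ be smooth near $\bar\Omega$, with $\varphi$ and $\psi+p\varphi$
plurisubharmonic, and let $F$ be holomorphic near $\bar\Omega$. Put $\Phi=\psi-\log a$.
Then $\Phi$ is plurisubharmonic. Moreover, there are holomorphic $G_0,G_1\in L^2(\Omega)$ with $F=G_0+G_1$,
and a $\dbar$-closed form $\alpha=\sum V_kd\bar z_k$ in the domain of $\dbar^*_\Phi$, such that
\begin{equation}\label{u}
\dbar^*_\Phi\alpha=u:=\frac{a'}aG_0-pF+qG_1,\qquad
\|u\|_\Phi^2\leq\int_\Omega am|G_0|^2e^{-\psi},
\end{equation}
and
\begin{equation}\label{remainder}
\begin{split}
&\int_\Omega\big(|G_0|^2+(p-q)e_p|G_1|^2\big)e^{-\psi}\\
&\quad+\int_\Omega\big(am|G_0-V\varphi|^2+a|\dbar V|^2\big)e^{-\psi}
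\leq(p-q)\int_\Omega e_q|F|^2e^{-\psi}.
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
All the weights are bounded above and away from zero on $\bar\Omega$. By Lemma \ref{lem:weight},
for any vector $W$,
\begin{equation}\label{levi}
L_\Phi(W)=m|W\varphi|^2+\Big(\frac{a'}a-p\Big)L_\varphi(W)+L_{\psi+p\varphi}(W)\geq m|W\varphi|^2.
\end{equation}

Let $G_1$ be the orthogonal projection of $Fe_q/e_p$ onto the holomorphic functions in
$L^2(\Omega,e_pe^{-\psi})$, and let $G_0=F-G_1$. By Lemma \ref{lem:weight}, the function $u$ in
\eqref{u} equals $(e_qF-e_pG_1)/a$. It is therefore orthogonal to the holomorphic functions in
$L^2(\Omega,e^{-\Phi})$, and Lemma \ref{lem:basic} provides $\alpha$.

Since $\dbar u=mG_0\,\dbar\varphi$, we have
$\|u\|_\Phi^2=(\dbar u,\alpha)_\Phi=\int_\Omega mG_0\overline{V\varphi}\,e^{-\Phi}$.
By \eqref{levi} and \eqref{basic} with $\eta=1$, we also have
$\|u\|^2_\Phi\geq\int_\Omega(m|V\varphi|^2+|\dbar V|^2)e^{-\Phi}$.
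Subtracting this inequality from twice the identity gives
\begin{equation}\label{square}
\|u\|_\Phi^2\leq\int_\Omega\big(m|G_0|^2-m|G_0-V\varphi|^2-|\dbar V|^2\big)e^{-\Phi},
\end{equation}
which contains the bound in \eqref{u}. Finally,
$$|e_qF-e_pG_1|^2-e_pe_q|F-G_1|^2=(e_p-e_q)\big(e_p|G_1|^2-e_q|F|^2\big).$$
Dividing by $a$ and using $am=e_pe_q/a-1$, we obtain
$$a|u|^2-am|G_0|^2=|G_0|^2+(p-q)\big(e_p|G_1|^2-e_q|F|^2\big).$$
Inserting this in \eqref{square} gives \eqref{remainder}.
\end{proof}

\subsection{Singular weights}

Fix an exhaustion $D_1\Subset D_2\Subset\cdots$ of $D$ by smoothly bounded strictly pseudoconvex domains.

\begin{Proposition}\label{prop:split}
Let $\varphi<0$ and $\psi+p\varphi$ be plurisubharmonic on $D$, and let $F\in\mathcal O(D)$ satisfy
$\int_De_q|F|^2e^{-\psi}<+\infty$. Then $F=G_0+G_1$, where $G_0,G_1\in\mathcal O(D)$ and
\begin{equation}\label{pq}
\frac1{p-q}\int_D|G_0|^2e^{-\psi}+\int_De_p|G_1|^2e^{-\psi}\leq\int_De_q|F|^2e^{-\psi}.
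\end{equation}
\end{Proposition}

\begin{proof}
Put $\Psi=\psi+p\varphi$. By convolution, choose smooth plurisubharmonic functions $\Psi_j$ and
$\varphi_j<0$ near $\bar D_j$ that decrease to $\Psi$ and $\varphi$.
Put $t_j=-\varphi_j$ and $\psi_j=\Psi_j-p\varphi_j$.
The function $x\mapsto e_q(x)e^{-px}$ is bounded and continuous. So, once the $\Psi_j$ are chosen,
dominated convergence lets us take $\varphi_j$ so close to $\varphi$ that
$$\int_{D_j}e_q(t_j)|F|^2e^{-\psi_j}\leq\int_{D_j}e_q(t)e^{-pt}|F|^2e^{-\Psi_j}+\frac1j
\leq\int_De_q|F|^2e^{-\psi}+\frac1j.$$
Lemma \ref{lem:main} gives splittings $F=G_{0,j}+G_{1,j}$ on $D_j$. The weights
$e_p(t_j)e^{-\psi_j}=\frac1p(1-e^{-pt_j})e^{-\Psi_j}$ increase with $j$, so they are locally uniformly
bounded away from zero. By \eqref{remainder}, a subsequence of $G_{1,j}$ converges locally uniformly to some
$G_1\in\mathcal O(D)$. Fatou's lemma gives \eqref{pq} with $G_0=F-G_1$.
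\end{proof}

\section{Proofs of Theorems \ref{thm:split}, \ref{thm:holder} and \ref{thm:several}}

\subsection{Proofs of Theorem \ref{thm:split} and Corollary \ref{cor:convex}}

Apply Proposition \ref{prop:split} with $q=1$, and put $F_1=G_1/p$ and $F_0=F-F_1$.
Then $G_0=F-pF_1$, and expanding the squares gives
$$\frac p{p-1}|F_0|^2+pe^{pt}|F_1|^2=\frac1{p-1}|G_0|^2+e_p|G_1|^2+|F|^2.$$
Integrating against $e^{-\psi}$ and using \eqref{pq} and $e_1+1=e^{-\varphi}$, we obtain \eqref{split}.

For the corollary, let $\int_D|F|^2e^{-\psi-\varphi}\leq1$. By \eqref{split} and the
Cauchy--Schwarz inequality,
$$|F(z)|^2\leq\big(|F_0(z)|+|F_1(z)|\big)^2\leq\Big(1-\frac1p\Big)K_0(z)+\frac1pK_p(z).$$
Hence $K_1\leq(1-\frac1p)K_0+\frac1pK_p$. Given $0\leq s_0<s_1<s_2$, apply this to the weights
$\psi+s_0\varphi$ and $(s_1-s_0)\varphi$, with $p=(s_2-s_0)/(s_1-s_0)$. \qed

\subsection{Proof of Theorem \ref{thm:holder}}

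Apply Proposition \ref{prop:split} with $\psi=0$ to each component of $F$. We get $F=G_0+G_1$ with
$$\frac{x^2}{p-q}+\int_De_p|G_1|^2\leq A,\qquad\text{where }x^2:=\int_D|G_0|^2.$$
In particular $\sqrt k\,x<1$. On a compact set $t$ has a positive lower bound, so
$e^{qt}\leq Ce_q\leq Ce_p$ there. Thus the components of $F$ and $G_1$, and hence those of $G_0$,
are sections of $\I(q\varphi)$. It follows that $|G_0|^2\leq Kx^2$.

On $\{K\leq k|F|^2\}$ we therefore have $|G_1|\geq(1-\sqrt k\,x)|F|$.
So the left side $J$ of \eqref{holder} is finite and satisfies
$\frac{x^2}{p-q}+(1-\sqrt k\,x)^2J\leq A$. If $J>0$, the Cauchy--Schwarz inequality gives
$$1=\big(\sqrt k\,x+(1-\sqrt k\,x)\big)^2\leq\Big((p-q)k+\frac1J\Big)A,$$
which is \eqref{holder}. \qed

\subsection{Proof of Theorem \ref{thm:several}}

We prove \eqref{multi} by induction on $r$, the case $r=1$ being Theorem \ref{thm:split}.
Put $\chi=\varphi_1+\dots+\varphi_{r-1}$. Theorem \ref{thm:split}, applied to the weights
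$\psi+\chi$ and $\varphi_r$, gives $F=F'+F''$ with
$$\frac{p_r}{p_r-1}\int_D|F'|^2e^{-\psi-\chi}+p_r\int_D|F''|^2e^{-\psi-p_r\varphi_r-\chi}\leq I(F).$$
Apply the induction hypothesis to $F'$ with the weight $\psi$, and to $F''$ with the weight
$\psi+p_r\varphi_r$. This gives \eqref{multi}. If $i\in S$, then $F_S$ is a section of
$\I(\psi+p_i\varphi_i)$, because all the $\varphi_j$ are negative. Taking $g=F_\emptyset$ gives \eqref{product}.

We now prove \eqref{many}. This is the only place where \eqref{tak} is used.
Put $\sigma=\sum_i\varphi_i$ and $\lambda=(n-1)/\kappa\in(0,1)$. Apply Theorem \ref{thm:split} to the weights
$\psi+\lambda\sigma$ and $(1-\lambda)\sigma$, with $p=1/(\kappa-n+1)$.
Since $\lambda+p(1-\lambda)=n/\kappa$, we get $F=F_0+F_1$ with
$$\int_D|F_0|^2e^{-\psi-\lambda\sigma}\leq(n-\kappa)I(F),\qquad
\int_D|F_1|^2e^{-\psi-n\sigma/\kappa}<+\infty.$$

We claim that $M(F_1)=0$. This is clear if $p_i\leq n/\kappa$ for some $i$.
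Otherwise apply \eqref{tak} to the weights $\mu\varphi_i$ and the exponents $p_i/\mu$, where $0<\mu<n/\kappa$.
This substitution does not change $M$, so
$$M(F_1)\leq\Big(1-\frac{\mu\kappa}n\Big)\int_D|F_1|^2e^{-\psi-n\sigma/\kappa}.$$
Letting $\mu\to n/\kappa$ proves the claim.

Since $\sqrt M$ is subadditive, $M(F)\leq M(F_0)$. Now \eqref{product}, applied to $F_0$ with the weights
$\lambda\varphi_i$ and the exponents $p_i/\lambda$, gives \eqref{many}. \qed

\section{Proofs of Theorems \ref{thm:equality} and \ref{thm:cone}}

In this section $D$ is bounded, $q=1$, $\psi=0$, and $\|\cdot\|$ is the norm of $L^2(D)$.

\subsection{Proof of Theorem \ref{thm:equality}}

Suppose that $V$ solves \eqref{field} and is tangent to $\partial D$. Since $\varphi\in W^{1,1}_{loc}$,
the chain rule gives
\begin{equation}\label{chain}
\Div\big(\bar g\,b(t)V\big)=b(t)V\bar g+(pb-b')(t)F\bar g.
\end{equation}
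Taking $g=F$ in \eqref{tangent}, we get $\int_D(pb-b')(t)|F|^2=0$ for all $b$.
So the image $\mu$ under $t$ of the measure with density $|F|^2$ satisfies $\mu'=-p\mu$ on $(0,+\infty)$.
Hence $\mu=\|F\|^2pe^{-px}dx$ and $\int_D|F|^2e^{-\varphi}=\frac p{p-1}\|F\|^2$.
If also $C_{F,p\varphi}(D)=\|F\|^2$, then \eqref{guan} is an equality.

The converse is contained in the following proposition.

\begin{Proposition}\label{prop:field}
In the setting of Theorem \ref{thm:equality}, suppose that \eqref{guan} is an equality.
Then $C_{F,p\varphi}(D)=\|F\|^2$, and \eqref{field} has a holomorphic solution $V$ tangent to $\partial D$.
Moreover, for every smooth plurisubharmonic $\rho:D\to[-1,0)$ and every $0<\gamma\leq\frac12$,
\begin{equation}\label{bounds}
\int_Da|V|^2<+\infty,\qquad\int_Da\big|V\big((-\rho)^\gamma\big)\big|^2\leq C\gamma,
\end{equation}
where $C$ is independent of $\gamma$.
\end{Proposition}

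\begin{proof}
\emph{Step 1. The remainder terms tend to zero.}
Write $C_0=C_{F,p\varphi}(D)$ and $N=(p-1)\int_De_1|F|^2$. Clearly $C_0\leq\|F\|^2$.
The assumed equality therefore gives
$$N=pC_0-(p-1)\|F\|^2\leq C_0.$$
On the other hand, any splitting satisfying \eqref{pq} has $(G_1,o)\in\I(p\varphi)_o$, so
$$C_0\leq\|G_0\|^2\leq N-(p-1)\int_De_p|G_1|^2.$$
Such a splitting exists by Proposition \ref{prop:split}. Thus $\|F\|^2=C_0=N$,
and every such splitting has $G_1=0$.

Take smooth plurisubharmonic functions $\varphi_j<0$ near $\bar D_j$ decreasing to $\varphi$.
Put $t_j=-\varphi_j$, $a_j=a(t_j)$ and $\Phi_j=-\log a_j$.
Lemma \ref{lem:main} on $D_j$ gives $G_{0,j}$, $G_{1,j}$, $u_j$ and $V^j$, and the right side of
\eqref{remainder} is at most $N$. The $G_{1,j}$ form a normal family. By Fatou's lemma every limit gives
a splitting satisfying \eqref{pq}, so every limit is zero. Hence $G_{0,j}\to F$ locally uniformly, and
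$\liminf\int_{D_j}|G_{0,j}|^2\geq\|F\|^2=N$.

It follows that $\int_{D_j}|G_{0,j}|^2\to\|F\|^2$, and that all the other terms on the left side of
\eqref{remainder} tend to zero. Extend functions on $D_j$ by zero. Since $am\geq c$, we obtain
\begin{equation}\label{limits}
G_{0,j}\to F,\quad G_{1,j}\to0,\quad V^j\varphi_j\to F\quad\text{in }L^2(D),\qquad
\int_{D_j}a_j|\dbar V^j|^2\to0.
\end{equation}

\emph{Step 2. Uniform bounds.}
We have $am\leq C(1+e_1)$ and $e_1|G_{0,j}|^2\leq2e_1|F|^2+2e_p|G_{1,j}|^2$.
So \eqref{u} shows that $\|u_j\|_{\Phi_j}$ is bounded.

Let $D\subset\{|z|<L\}$. Inequality \eqref{basic} with $\eta=L^2-|z|^2$ gives
$$\|V^j\|^2_{\Phi_j}\leq L^2\|u_j\|_{\Phi_j}^2+2L\|u_j\|_{\Phi_j}\|V^j\|_{\Phi_j},$$
so $\|V^j\|_{\Phi_j}$ is bounded. For $\eta=(-\rho)^\gamma\leq1$ and any vector $W$, we have
$-L_\eta(W)\geq\frac{1-\gamma}{\gamma\eta}|W\eta|^2\geq\frac1{2\gamma}|W\eta|^2$. So \eqref{basic} gives
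$$\frac1{2\gamma}\|V^j\eta\|^2_{\Phi_j}\leq\|u_j\|^2_{\Phi_j}+2\|u_j\|_{\Phi_j}\|V^j\eta\|_{\Phi_j},$$
and therefore $\|V^j\eta\|_{\Phi_j}^2\leq12\gamma\|u_j\|^2_{\Phi_j}$.

The weights $a_j$ increase with $j$. After passing to a subsequence, $V^j\to V$ weakly in $L^2_{loc}(D)$,
and $V$ is holomorphic by \eqref{limits}. Weak lower semicontinuity on $D_k$ with the fixed weight $a_k$,
followed by $k\to\infty$, gives \eqref{bounds}.

\emph{Step 3. The equations.}
By \eqref{u},
\begin{equation}\label{div}
\Div V^j=\frac{a'}a(t_j)\big(V^j\varphi_j-G_{0,j}\big)+pF-G_{1,j}.
\end{equation}
The factor $\frac{a'}a(t_j)$ decreases with $j$, so it is locally uniformly bounded.
Hence $\Div V^j\to pF$ in $L^2_{loc}$, and $\Div V=pF$. Since $\varphi_j\to\varphi$ in $L^2_{loc}$,
$$V^j\varphi_j=\Div(\varphi_jV^j)-\varphi_j\Div V^j\longrightarrow\Div(\varphi V)-\varphi\Div V=V\varphi$$
in the sense of distributions. By \eqref{limits}, $V\varphi=F$.

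\emph{Step 4. The boundary condition.}
Let $b$ and $g$ be as in \eqref{tangent}. Testing the equation $\dbar^*_{\Phi_j}\alpha_j=u_j$ against
$g\,b(t_j)/a_j\in C^1(\bar D_j)$ gives
$$\int_{D_j}b(t_j)V^j\bar g+\int_{D_j}\big(b(t_j)\Div V^j-b'(t_j)V^j\varphi_j\big)\bar g=0.$$
Since $|b|^2\leq Ca$, the fields $b(t_j)V^j$ are bounded in $L^2(D)$, and they converge weakly to $b(t)V$.
Since $ba'/a$ is bounded, \eqref{limits} and \eqref{div} show that the bracket converges to
$(pb-b')(t)F$ in $L^2(D)$. In view of \eqref{chain}, this proves \eqref{tangent}.
\end{proof}

\subsection{Completeness of the flow}

Let $V$ be holomorphic with $V\varphi=1$ and $\Div V=p$, and let $T_\tau$ be the flow of $-V$.
We use $T_\tau(z)$ only for $\tau$ in discs or half-planes containing $0$. There we have
\begin{equation}\label{flow}
\det T_\tau'=e^{-p\tau},\qquad\varphi(T_\tau z)=\varphi(z)-2\re\tau.
\end{equation}
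The first identity is Liouville's formula. For the second, note that $(\tau,z)\mapsto T_\tau z$ is a
submersion. So the plurisubharmonic function $\varphi(T_\tau z)+2\re\tau$ has zero $\tau$-derivative as a
distribution. By regularization, it is independent of $\tau$ at every point.

\begin{Lemma}\label{lem:complete}
Suppose that $D$ has Lipschitz boundary and that $V$ also satisfies \eqref{bounds}.
Then $T_\tau(z)$ exists whenever $2\re\tau>\varphi(z)$.
\end{Lemma}

\begin{proof}
Let $\delta$ be the distance to $\partial D$. By Harrington's theorem \cite{Har}, together with Richberg's
regularization \cite{Ric}, there is a smooth plurisubharmonic $\rho:D\to[-1,0)$ with
$-\rho\leq C\delta^\beta$ for some $\beta>0$. Put $\sigma=-\log(-\rho)$.
Let $R(z)$ be the radius of the largest disc about $0$ on which $\tau\mapsto T_\tau(z)\in D$ exists.
The function $R$ is lower semicontinuous.

\emph{Step 1. We show that $\int_{\{t>\varepsilon\}}|V\sigma|^2<+\infty$ for every $\varepsilon>0$.}
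Let $\chi$ and $b$ be smooth functions with values in $[0,1]$ such that $\chi=0$ on $[0,\frac13]$,
$\chi=1$ on $[\frac23,1]$, $b=0$ on $[0,\frac\varepsilon2]$ and $b=1$ on $[\varepsilon,+\infty)$.
The functions $\theta=\chi((-\rho)^\gamma)$ have compact support in $D$. As $\gamma\to0$, they tend to $1$
pointwise, and $\|b(t)V\theta\|\to0$ by \eqref{bounds}.

As $V$ is holomorphic, $V(\overline{V\sigma})=L_\sigma(V)\geq|V\sigma|^2$. Integration by parts gives
$$\int_D\theta^2b^2|V\sigma|^2\leq-\int_D\overline{V\sigma}\,\Div(\theta^2b^2V)
=-\int_D\theta b\,\overline{V\sigma}\,\big(2bV\theta+\theta(pb-2b')\big),$$
where $b$ and $b'$ are evaluated at $t$. Thus $\|\theta bV\sigma\|\leq2\|bV\theta\|+\|pb-2b'\|$.
The last norm is finite because $D$ is bounded. Fatou's lemma completes this step.

\emph{Step 2. We show that $\sigma\geq c\log(1/R)-C$ wherever $R$ is finite.}
In a Lipschitz domain, each point $z$ is joined to a fixed point by a Harnack chain of
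$O(1+|\log\delta(z)|)$ balls. Applying the weak Harnack inequality to the positive superharmonic function
$t$ along this chain gives $t\geq c\delta^\nu$ for some $\nu>0$.
By \eqref{bounds}, the bound $a\geq t^2/2$ and the mean value inequality, we get
$|V|\leq C\delta^{-n-\nu}$. Cauchy's existence theorem now gives $R\geq c\delta^{n+\nu+1}$.
The claim follows from $-\rho\leq C\delta^\beta$.

\emph{Step 3. We show that $R\geq-\varphi/2$ almost everywhere.}
Suppose that $R(z)<+\infty$. Then there is a point $\tau_0$ with $|\tau_0|=R(z)$ to which the trajectory
does not continue in $D$. Consequently $R(T_\tau z)\leq|\tau-\tau_0|$ for $|\tau|<R(z)$.
By Step 2, the function $f(\tau)=\sigma(T_\tau z)$ satisfies $f(\tau)\geq c\log(1/|\tau-\tau_0|)-C$.
On a segment $\{\tau_0+se^{i\vartheta}:0<s\leq s_0\}$ inside the disc, we have
$$f(\tau_0+se^{i\vartheta})-f(\tau_0+s_0e^{i\vartheta})
\leq\Big(\log\frac{s_0}s\Big)^{1/2}
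\Big(\int_0^{s_0}|\nabla f(\tau_0+xe^{i\vartheta})|^2x\,dx\Big)^{1/2}.$$
Letting $s\to0$ shows that the last integral is infinite. We integrate over a sector and use
$|\nabla f|=2|V\sigma|(T_\tau z)$. This gives
\begin{equation}\label{infinite}
\int_{|\tau|<R(z)}|V\sigma|^2(T_\tau z)=+\infty.
\end{equation}

Let $Z_\varepsilon=\{z:R(z)<\min(1/\varepsilon,-\varphi(z)/2-\varepsilon)\}$.
For fixed $\tau$, the map $T_\tau$ is injective on $\{R>|\tau|\}$. By \eqref{flow}, it sends
$Z_\varepsilon\cap\{R>|\tau|\}$ into $\{t>\varepsilon\}$, with real Jacobian at least $e^{-2p/\varepsilon}$.
So, by Fubini's theorem and Step 1,
$$\int_{z\in Z_\varepsilon}\int_{|\tau|<R(z)}|V\sigma|^2(T_\tau z)
\leq\frac{\pi e^{2p/\varepsilon}}{\varepsilon^2}\int_{\{t>\varepsilon\}}|V\sigma|^2<+\infty.$$
By \eqref{infinite}, every $Z_\varepsilon$ has measure zero.

\emph{Step 4. Conclusion.}
Let $z\in D$ and $0<s<-\varphi(z)/2$. By Step 3 and the upper semicontinuity of $\varphi$,
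there are points $z_j\to z$ with $R(z_j)>s$. A subsequence of the maps $\tau\mapsto T_\tau z_j$ converges
on $\{|\tau|<s\}$ to a holomorphic map $\ell$ into $\bar D$. Extend $\rho$ continuously by zero to $\bar D$.
Then $\rho\circ\ell$ is subharmonic and nonpositive, and it is negative at $0$.
So it is negative everywhere, and $\ell$ is a trajectory in $D$. Hence $R\geq-\varphi/2$ on all of $D$.

By \eqref{flow}, a trajectory from $z$ that has been continued to the time $\tau$ therefore continues to the
disc of radius $\re\tau-\varphi(z)/2$ about $\tau$. The monodromy theorem on the half-plane
$\{2\re\tau>\varphi(z)\}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}

$(a)\Rightarrow(b)$. Since $\I(p\varphi)_o$ is a proper ideal, we have $\varphi(o)=-\infty$ and
$C_{1,p\varphi}(D)\geq1/K_D(o)$. Thus $(a)$ forces equality in \eqref{guan}, with
$C_{1,p\varphi}(D)=1/K_D(o)$. Now apply Proposition \ref{prop:field} and Lemma \ref{lem:complete}.

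$(b)\Rightarrow(a)$. For real $\tau>0$, the map $T_\tau$ is a biholomorphism from $D$ onto
$\{\varphi<-2\tau\}$, with inverse $T_{-\tau}$. By \eqref{flow}, $\vol\{t>s\}=e^{-ps}\vol(D)$.
Hence $\int_De^{-\varphi}=\frac p{p-1}\vol(D)$, which gives the identity in $(a)$.

The trajectory of $o$ is entire and bounded, so it is constant. By Cauchy's estimates, every neighborhood
$U$ of $o$ contains $T_\tau(U')$ for some neighborhood $U'$ of $o$ and all $\tau\geq0$.
By \eqref{flow}, the integral of $e^{-p\varphi}$ over $T_\tau(U')$ is independent of $\tau$,
while $\vol T_\tau(U')\to0$. So $e^{-p\varphi}$ is not integrable on $U$.

$(b)\Rightarrow(c)$. We use Cartan's linearization. The maps $T_{is}$, $s\in\mathbb R$, are automorphisms
of the bounded domain $D$ that fix $o$. So their closure is a compact group $\mathbb T$.
Averaging against its Haar measure, put
$$h(z)=\int_{\mathbb T}g'(o)^{-1}g(z)\,dg.$$
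Then $h(o)=0$, $h'(o)=\mathrm{Id}$ and $h\circ T_{is}=e^{-isW}h$, where $W=V'(o)$.
By analytic continuation, $h\circ T_\tau=e^{-\tau W}h$.

By Cauchy's estimates, $e^{-\tau W}=T_\tau'(o)$ is bounded for $\re\tau\geq0$.
Hence $W$ is diagonalizable with eigenvalues $w_k\geq0$, and $\sum w_k=\Div V=p$.
After composing $h$ with a linear map of determinant one, we may assume that $W$ is diagonal.
If some $w_k$ were zero, the flow would fix a curve through $o$. By \eqref{flow} we would have
$\varphi=-\infty$ on this curve, contrary to the hypothesis. So all $w_k$ are positive.

It follows that $T_\tau\to o$ near $o$ as $\tau\to+\infty$. By Vitali's theorem, this convergence is
locally uniform on $D$. The identity $h=e^{\tau W}h\circ T_\tau$ now shows that $h$ is injective and that
$\det h'=(\det h')\circ T_\tau\to1$. For $\zeta\in\mathbb C^n$ and large $\tau$, put
$$\Lambda(\zeta)=\varphi\big(h^{-1}(e^{-\tau W}\zeta)\big)+2\tau.$$
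By \eqref{flow}, this is independent of $\tau$. It is plurisubharmonic, it has the stated homogeneity, and
$\varphi=\Lambda\circ h$. If $\Lambda(\zeta)<0$, then $z=h^{-1}(e^{-\tau W}\zeta)$ satisfies
$\varphi(z)<-2\tau$. So $T_{-\tau}z$ exists and $h(T_{-\tau}z)=\zeta$. Thus $h(D)=\{\Lambda<0\}$.

$(c)\Rightarrow(b)$. Homogeneity gives $\Lambda(0)=-\infty$. The pull-back of
$\sum w_k\zeta_k\,\partial/\partial\zeta_k$ by $h$ is the required vector field.
The Bergman kernel $K(\zeta,0)$ of $\{\Lambda<0\}$ is invariant under
$\zeta\mapsto(e^{isw_k}\zeta_k)_k$ for $s\in\mathbb R$. Since all $w_k$ are positive, its Taylor expansion
shows that it is constant. Reproducing the function $1$ and using $\det h'\equiv1$, we obtain
$K_D(o)\vol(D)=1$. \qed

\begin{thebibliography}{99}

\bibitem{BG} S. Bao and Q. Guan, Equivalence of the sharp effectiveness results of strong openness property,
arXiv:2408.16372.

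\bibitem{Ber} R. J. Berman, Reverse H\"older inequalities on the space of K\"ahler metrics of a Fano variety
and effective openness, arXiv:2309.16278.

\bibitem{B06} B. Berndtsson, Subharmonicity properties of the Bergman kernel and some other functions
associated to pseudoconvex domains, Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem{B13} B. Berndtsson, The openness conjecture for plurisubharmonic functions, arXiv:1305.5781.

\bibitem{B15} B. Berndtsson, A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness
theorems in K\"ahler geometry, Invent. Math. 200 (2015), 149--200.

\bibitem{Dem} J.-P. Demailly, Analytic Methods in Algebraic Geometry, Higher Education Press, Beijing, 2010.

\bibitem{FJ} C. Favre and M. Jonsson, Valuations and multiplier ideals, J. Amer. Math. Soc. 18 (2005), 655--684.

\bibitem{Guan} Q. Guan, A sharp effectiveness result of Demailly's strong openness conjecture,
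Adv. Math. 348 (2019), 51--80; arXiv:1709.05880.

\bibitem{GM} Q. Guan and Z. Mi, Concavity of minimal $L^2$ integrals related to multiplier ideal sheaves,
Peking Math. J. 6 (2023), 393--457.

\bibitem{GY} Q. Guan and Z. Yuan, Effectiveness of strong openness property in $L^p$, arXiv:2106.03552.

\bibitem{GZ1} Q. Guan and X. Zhou, A proof of Demailly's strong openness conjecture,
Ann. of Math. (2) 182 (2015), 605--616.

\bibitem{GZ2} Q. Guan and X. Zhou, Effectiveness of Demailly's strong openness conjecture and related problems,
Invent. Math. 202 (2015), 635--676.

\bibitem{GR} R. C. Gunning and H. Rossi, Analytic Functions of Several Complex Variables, Prentice-Hall, 1965.

\bibitem{Har} P. S. Harrington, The order of plurisubharmonicity on pseudoconvex domains with Lipschitz
boundaries, Math. Res. Lett. 15 (2008), 485--490.

\bibitem{Hor} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator,
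Acta Math. 113 (1965), 89--152.

\bibitem{JM} M. Jonsson and M. Musta\c{t}\u{a}, Valuations and asymptotic invariants for sequences of ideals,
Ann. Inst. Fourier 62 (2012), 2145--2209.

\bibitem{Ric} R. Richberg, Stetige streng pseudokonvexe Funktionen, Math. Ann. 175 (1968), 257--286.

\bibitem{Siu} Y.-T. Siu, The Fujita conjecture and the extension theorem of Ohsawa--Takegoshi,
in Geometric Complex Analysis (Hayama, 1995), World Scientific, 1996, 577--592.

\bibitem{Str} E. J. Straube, Lectures on the $L^2$-Sobolev Theory of the $\bar\partial$-Neumann Problem,
European Mathematical Society, 2010.

\bibitem{Tak} M. Takakura, A generalized $L^2$ division theorem and the strong openness property of
multiplier ideal sheaves, arXiv:2609.36420.

\bibitem{Wang} Z.-G. Wang, Equality in the multidimensional Suita inequality on convex domains,
arXiv:2611.39490.

\end{thebibliography}

\end{document}
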